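\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{thr}{Theorem}
\newtheorem{defi}[thr]{Definition}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{ques}[thr]{Question}
\newtheorem{claim}{Claim}

\title{Monochromatic double stars in local colourings and a question of Letzter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-colouring is a local $r$-colouring if each vertex meets at most $r$ colours. For every $r\ge3$, we prove that each local $r$-colouring of $K_n$ contains a monochromatic double star on at least $rn/(r^2-r+1)$ vertices, which answers a question of Letzter. We also show that balanced blow-ups of projective planes are the only extremal colourings, and that every ordinary $3$-colouring contains a monochromatic double star on at least $7n/15$ vertices.
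\end{abstract}

\section{Introduction}\label{sec:intro}

The theorems of Gy\'arf\'as~\cite{Gya77} and F\"uredi~\cite{Fur81} link monochromatic components to finite geometry. Every $r$-colouring of the edges of $K_n$ has a monochromatic component on at least $n/(r-1)$ vertices, and affine planes attain this bound. If we limit only the number of colours at each vertex, then projective planes take over. In both settings, the components of the extremal colourings are spanned by trees of diameter at most three. We ask whether such trees can always be found, using the following terminology.

\begin{defi}
A {\em local $r$-colouring} of $K_n$ is a colouring of its edges, with any number of colours, in which each vertex is incident with at most $r$ colours. A {\em double star} is a tree of diameter at most three.
\end{defi}

Given a projective plane of order $r-1$, split the vertices of $K_n$ into $r^2-r+1$ classes of equal size, one for each point, and give each line its own colour. Colour the edges between two classes by the line through their points, and each edge inside a class by any line through its point. We call this local $r$-colouring a {\em balanced blow-up} of the plane. Our main result is that it is best possible.

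\begin{thr}\label{thr:main}
Let $r\ge3$ and $n\ge2$. Every local $r$-colouring of $K_n$ contains a monochromatic double star on at least
\[
\frac{rn}{r^2-r+1}
\]
vertices. It contains one on strictly more vertices, unless it is a balanced blow-up of a projective plane of order $r-1$.
\end{thr}

This bound has long been known for monochromatic components, see~\cite{GLNRST87,Gya11}. For double stars, Gy\'arf\'as and S\'ark\"ozy~\cite{GS08} proved the weaker bound $((r+1)n+r-1)/(r^2+1)$. Letzter~\cite{Let15} reached $rn/(r^2-r+1)$ with triple stars, which are certain trees of diameter at most four. She asked whether it can be reached with a subgraph of diameter at most three, or even with a double star. Theorem~\ref{thr:main} answers both questions, and we prove it in Section~\ref{sec:main}.

The corresponding question for ordinary $r$-colourings with $r\ge3$, due to Gy\'arf\'as~\cite{Gya11}, is whether there is always a monochromatic double star on $n/(r-1)$ vertices. Ruszink\'o~\cite{Rus12} attained this size with diameter five, and Letzter~\cite{Let15} with a triple star. For double stars, Gy\'arf\'as and S\'ark\"ozy~\cite{GS08} obtained $(r+1)n/r^2$, improving on a diameter three bound of Mubayi~\cite{Mub02}. Their constant was later raised slightly by S\'ark\"ozy~\cite{Sar22}, see also the account in~\cite{BDO24}. We do not settle this question, but in Section~\ref{sec:three} we show the following for three colours, where the constant of~\cite{GS08} is $4/9$.

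\begin{thr}\label{thr:three}
For $n\ge2$, every $3$-colouring of the edges of $K_n$ contains a monochromatic double star on at least $7n/15$ vertices.
\end{thr}

Both proofs average the size of a double star over the edges of rainbow triangles. For Theorem~\ref{thr:main} the uniform average cannot work, since in a balanced blow-up a rainbow triangle inside a class can give double stars that are too small. So we group the vertices by the set of colours they meet, and omit the triangles inside certain groups. In Section~\ref{sec:triangles} we rewrite the remaining average as a sum of scores of pairs of vertices, and in Section~\ref{sec:scores} we estimate these scores.

\section{Averaging over rainbow triangles}\label{sec:triangles}

We need one earlier result, to deal with colourings in which all vertices meet the same colours.

\begin{thr}[Gy\'arf\'as and S\'ark\"ozy~\cite{GS08}]\label{thr:GS}
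For $r\ge2$ and $n\ge2$, every $r$-colouring of the edges of $K_n$ contains a monochromatic double star on at least $((r+1)n+r-1)/r^2$ vertices.
\end{thr}

We also use an idea of Mubayi~\cite{Mub02} and of Liu, Morris and Prince~\cite{LMP09}: sum the degrees of the two ends over all edges of a bipartite graph, and apply the Cauchy--Schwarz inequality. Applying this to the edges leaving a monochromatic neighbourhood is the approach of~\cite{Mub02,GS08}.

\subsection{Classes and pairs}\label{sub:notation}

Until the end of Section~\ref{sec:main}, we fix $r\ge3$ and write
\[
q=r-1,\qquad p=r^2-r+1=q^2+q+1.
\]
We also fix a local $r$-colouring $\chi$ of $K_n$, on vertex set $V$, with no monochromatic double star on more than $rn/p$ vertices.

Give every vertex weight $p/n$. We write $|X|$ for the weight of $X\subseteq V$, so that $|V|=p$, and $\int f(z)\,dz$ for $\frac pn\sum_z f(z)$. Let $S(x)$ be the set of colours at $x$. Extend $\chi$ to loops by choosing $\chi(xx)\in S(x)$ arbitrarily. Then the sets $N_i(x)=\{y:\chi(xy)=i\}$ with $i\in S(x)$ partition $V$. If $\chi(xy)=i$, then $N_i(x)\cup N_i(y)$ is contained in a double star of colour $i$, so
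\begin{equation}\label{eq:union}
|N_i(x)\cup N_i(y)|\le r.
\end{equation}
In particular $|N_i(x)|\le r$. Since $qr<p$, every vertex meets exactly $r$ colours.

A {\em class} is a maximal set of vertices with the same set $S(x)$. Let $h(x,y)$ be the number of colours in $S(x)\cap S(y)$ other than $\chi(xy)$. Thus $0\le h(x,y)\le q$, with $h(x,y)=q$ exactly when $x$ and $y$ are in the same class.

Consider an ordered pair $(x,y)$ with $\chi(xy)=j$. For $k\in S(x)\setminus\{j\}$ and $l\in S(y)\setminus\{j\}$, put
\[
M_{kl}=|N_k(x)\cap N_l(y)|,\qquad R_k=\sum_l M_{kl},\qquad e_k=r-R_k .
\]
By~\eqref{eq:union}, the entries of this $q\times q$ matrix sum to at least $p-r=q^2$, and $R_k\le r$. Hence
\begin{equation}\label{eq:rows}
e_k\ge0,\qquad \sum_k e_k\le q,\qquad R_k\ge1 .
\end{equation}
Call $k$ {\em shared} if $k\in S(y)$. Let $\kappa_k=M_{kk}$ if $k$ is shared and $\kappa_k=0$ otherwise, and put
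\[
\rho_k=R_k-\kappa_k,\qquad \rho=\sum_k\rho_k,\qquad \kappa=\sum_k\kappa_k .
\]
Then $\rho+\kappa\ge q^2$. Moreover, $\rho$ is the weight of the vertices $z$ for which $xyz$ is {\em rainbow}, meaning that its three edges have distinct colours. We display the arguments $(x,y)$ only when the pair is not clear.

\subsection{The total score}

Each class will be declared {\em light} or {\em heavy}. The choice is made in Section~\ref{sec:main} and does not matter until then. An ordered triple is {\em admissible} if it is rainbow and not contained in a light class.

Let $(x,y,z)$ be admissible, with $j=\chi(xy)$, $k=\chi(xz)$ and $l=\chi(yz)$. If $y$ and $z$ lie in a common light class, put $\nu(x,y,z)=0$. Otherwise, let $\nu(x,y,z)$ be the weight of the vertices $t$ such that
\[
\chi(tx)=\chi(ty)\notin\{j,\,k,\,\chi(tz)\}.
\]
Using the matrix of $(x,y)$, define
\[
\tau(x,y,z)=M_{kl}-e_k+\nu(x,y,z).
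\]
Set $\tau=0$ on all other triples. The {\em score} of $(x,y)$ is $\sigma(x,y)=\int\tau(x,y,z)\,dz$.

\begin{lem}\label{lem:total}
We have $\iint\sigma(x,y)\,dx\,dy\le0$.
\end{lem}

\begin{proof}
Let $(v,a,b)$ be admissible, with $c=\chi(ab)$ and $d=\chi(va)$. The set $N_c(a)\cup N_c(b)$ contains the three disjoint sets
\[
N_c(a)\setminus N_d(v),\qquad N_c(b)\cap N_d(v),\qquad N_c(b)\setminus\bigl(N_c(a)\cup N_d(v)\bigr).
\]
The first has weight $R_c(a,v)$ and the second has weight $M_{cd}(b,v)$. Denote the weight of the third by $\Gamma(v,a,b)$. By~\eqref{eq:union},
\begin{equation}\label{eq:triple}
M_{cd}(b,v)-e_c(a,v)+\Gamma(v,a,b)\le0.
\end{equation}
Sum this over all admissible triples. Admissibility does not depend on the order of a triple, so the first two terms sum to $\iiint(\tau-\nu)$. It remains to show that $\iiint\Gamma\ge\iiint\nu$.

The sum of $\Gamma$ counts the quadruples $(v,a,b,u)$ for which $(v,a,b)$ is admissible and
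\begin{equation}\label{eq:good}
\chi(ab)=\chi(bu)\ne\chi(au),\qquad \chi(vu)\ne\chi(va).
\end{equation}
Let $(x,y,z,t)$ be a quadruple counted by $\nu$, with $j,k,l$ as above, and put $i=\chi(tx)=\chi(ty)$. We reorder it as follows.
\[
\begin{array}{l|c|cccc}
\text{case}&(v,a,b,u)&\chi(ab)=\chi(bu)&\chi(au)&\chi(va)&\chi(vu)\\\hline
l=i&(x,z,y,t)&i&\chi(tz)&k&i\\
l\ne i,\ \chi(tz)=l&(x,y,z,t)&l&i&j&i\\
l\ne i,\ \chi(tz)\ne l&(z,y,t,x)&i&j&l&k
\end{array}
\]
Each row satisfies~\eqref{eq:good}. In the first two rows, $(v,a,b)$ is a reordering of $(x,y,z)$. In the third, $zyt$ is rainbow, and it is admissible because $y$ and $z$ are not in a common light class.

In the three rows, the colour $\chi(vu)$ respectively equals $\chi(ab)$, equals $\chi(au)$, and equals neither. Since $\chi(ab)\ne\chi(au)$, the image determines the row. So the reordering is injective, as required.
\end{proof}

\section{Scores of pairs}\label{sec:scores}

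Suppose that $x$ and $y$ do not lie in a common light class, so that every rainbow triple $(x,y,z)$ is admissible. For a row $k$ of the matrix of $(x,y)$, let $Z_k$ be the set of vertices $z$ such that $xyz$ is rainbow, $\chi(xz)\ne k$, and $y,z$ are not in a common light class. Put $O_k=|Z_k|$. Let $q_k=q-1$ if $k$ is shared and $q_k=q$ otherwise. Writing $\xi_+=\max\{\xi,0\}$, define
\[
W_k=\frac{\rho_k^2}{q_k}-\rho_ke_k+\kappa_k(O_k-e_k)_+,\qquad
\beta_k=1-e_k,\qquad \Phi_k=W_k-r\beta_k .
\]
Note that $R_k=q+\beta_k$. By~\eqref{eq:rows}, we have $\beta_k\le1$ and $\sum_k\beta_k\ge0$.

\begin{lem}\label{lem:rows}
For such a pair, $\sigma(x,y)\ge\sum_kW_k\ge\sum_k\Phi_k$. Moreover, the following hold.
\begin{enumerate}
\item[(a)] If $k$ is not shared, then $\Phi_k=\frac rq\beta_k^2$.
\item[(b)] If $k$ is shared and $O_k\ge2-s$, where $0\le s\le2$, then
\[
\Phi_k\ge1-s-\frac{q-1}4s^2+\beta_k(\beta_k-s).
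\]
\end{enumerate}
\end{lem}

\begin{proof}
Integrating $M_{kl}-e_k$ over $z$ gives $\sum_{k\ne l}M_{kl}^2-\sum_k\rho_ke_k$. Row $k$ has $q_k$ entries with $l\ne k$, so their squares sum to at least $\rho_k^2/q_k$. Next,
\[
\int\nu(x,y,z)\,dz=\sum_k\int_{N_k(x)\cap N_k(y)}|Z_k\setminus N_k(t)|\,dt .
\]
The set $Z_k$ is disjoint from $N_k(x)$. For $t\in N_k(x)$, inequality~\eqref{eq:union} therefore gives
\[
|Z_k\cap N_k(t)|\le r-|N_k(x)|\le e_k .
\]
This proves $\sigma(x,y)\ge\sum_kW_k$. The second inequality holds because $\sum_k\beta_k\ge0$.

For (a), we have $\kappa_k=0$ and $\rho_k=q+\beta_k$, whence
\[
W_k=\frac{(q+\beta_k)^2}q-(q+\beta_k)(1-\beta_k)=r\beta_k+\frac rq\beta_k^2 .
\]
For (b), put $\mu=2-s$. Using $(O_k-e_k)_+\ge\mu-e_k$ and $\kappa_k=R_k-\rho_k$, we get
\[
W_k\ge\frac{\rho_k^2}{q-1}-\mu\rho_k+R_k(\mu-e_k)
\ge-\frac{q-1}4(2-s)^2+(q+\beta_k)(1-s+\beta_k).
\]
Expanding and subtracting $r\beta_k$ gives the result.
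\end{proof}

\subsection{Pairs from different classes}

We first show that each shared colour adds a definite amount to the score. Let $\lambda=4/5$ if $r=3$ and $\lambda=1$ if $r\ge4$.

\begin{prop}\label{prop:cross}
If $x$ and $y$ lie in different classes, then $\sigma(x,y)\ge\lambda h(x,y)$. If in addition $h(x,y)=0$ and $\sigma(x,y)=0$, then $M_{kl}=1$ for all $k,l$.
\end{prop}

\begin{proof}
Write $h=h(x,y)\le q-1$. If $h=0$, then $\sigma(x,y)\ge0$ by Lemma~\ref{lem:rows}(a). Equality forces $\beta_k=0$ for every $k$, as well as equality in $\sum_lM_{kl}^2\ge\rho_k^2/q$. So all entries equal $1$.

Now let $h\ge1$, and let $R$ be the sum of $R_i$ over the rows $i$ that are not shared. A vertex $z$ counted in such a row makes $xyz$ rainbow. It also meets the colour $i\notin S(y)$, so it is not in the class of $y$. Hence $O_k\ge R$ for every shared $k$. If $R\ge2$, then Lemma~\ref{lem:rows}, with $s=0$ in (b), gives $\sigma(x,y)\ge h$.

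Suppose that $R<2$. Every row sum is at least $1$, so exactly one row $i$ is not shared. Thus $h=q-1$ and $R_i=2-s$ for some $0<s\le1$. Put $\eta=q-2+s=-\beta_i$. Since the $\beta_k$ are at most $1$ and have non-negative sum, every shared $k$ satisfies $\beta_k\ge\eta-(q-2)=s$. As $(q-1)s\le\eta$, Lemma~\ref{lem:rows} gives
\[
\sigma(x,y)\ge\frac rq\eta^2+h-(q-1)s-\frac{(q-1)^2s^2}4
\ge h+\Bigl(\frac34+\frac1q\Bigr)\eta^2-\eta .
\]
For $q=2$ this is at least $h-\frac15=\frac45$. For $q=3$ we have $\eta>1$, and for $q\ge4$ we have $\eta>2$. In both cases it is at least $h$.
\end{proof}

\subsection{Pairs inside a heavy class}

These pairs may have negative score, but not by much.

\begin{prop}\label{prop:heavy}
Let $T$ be a heavy class of weight $m$.
\begin{enumerate}
\item[(a)] If $r=3$, then $\iint_{T\times T}\sigma\ge-m^2/2$.
\item[(b)] If $r\ge4$, then $\iint_{T\times T}\sigma\ge-(q-1)m^2$ and $\iint_{T\times T}\sigma>-(q-1)rm$.
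\end{enumerate}
\end{prop}

\begin{proof}
Let $x,y\in T$. All rows are shared, and $O_k=\rho-\rho_k$.

For (a), let $\alpha$ and $\alpha'$ be the two off-diagonal entries of the $2\times2$ matrix of $(x,y)$. Integrate $R_k+M_{kl}$ over all $z$ with $xyz$ rainbow, once for $(x,y)$ and once for $(y,x)$. The two integrals add up to
\begin{equation}\label{eq:twobytwo}
\alpha(\kappa+4\alpha)+\alpha'(\kappa+4\alpha')\ge\rho(\kappa+2\rho).
\end{equation}
Since $\nu\ge0$ and $\rho+\kappa\ge4$, it follows that
\[
\sigma(x,y)+\sigma(y,x)\ge\rho(\kappa+2\rho-6)\ge\rho(\rho-2)\ge-1 .
\]
This proves (a).

For (b), we first show that $\sigma(x,y)\ge-(q-1)$. Suppose that $\rho\le2$. Then $e_k+\kappa_k=r-\rho_k\ge2O_k$, so at least one of $e_k$ and $\kappa_k$ is at least $O_k$. Either way,
\[
W_k+\rho e_k\ge O_ke_k+\kappa_k(O_k-e_k)_+\ge O_k^2 .
\]
Using $\sum_ke_k\le q$ and $\sum_kO_k=(q-1)\rho$, we obtain
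\[
\sigma(x,y)\ge-q\rho+\frac{(q-1)^2}q\rho^2\ge-\frac{q^3}{4(q-1)^2}\ge-(q-1),
\]
where the last step uses $q\ge3$.

Suppose instead that $\rho>2$, and put $s_k=(2-O_k)_+=(\rho_k-(\rho-2))_+$. Then $\sum_ks_k\le2$. Lemma~\ref{lem:rows}(b) gives $\Phi_k\ge1-s_k-qs_k^2/4$, so
\[
\sigma(x,y)\ge q-2-q=-2\ge-(q-1).
\]
This proves the first inequality in (b).

For the second, note that if $O_k\ge2$ for all $k$, then $\sigma(x,y)\ge q$ by Lemma~\ref{lem:rows}. So if $\sigma(x,y)<0$, then $\rho=\rho_k+O_k\le r+2$ for some $k$, and hence
\[
\kappa(x,y)\ge q^2-q-3\ge q .
\]
On the other hand, write $d_k=|N_k(x)|$. By~\eqref{eq:union} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:budget}
\int\kappa(x,y)\,dy=\sum_{k\in S(x)}\int_{N_k(x)}|N_k(t)\setminus N_k(x)|\,dt
\le\sum_{k\in S(x)}d_k(r-d_k)\le\frac{pq}r .
\end{equation}
For each $x\in T$, the vertices $y\in T$ with $\sigma(x,y)<0$ therefore have weight at most $p/r<r$. The second inequality follows.
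\end{proof}

\section{Double stars in local colourings}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
Let $\chi$ be as in Section~\ref{sub:notation}. We show that it is a balanced blow-up. If there were only one class, then $\chi$ would be an $r$-colouring. This contradicts Theorem~\ref{thr:GS}, because $(r+1)p=r^3+1>r^3$. So there are at least two classes.

Consider a class $T$ of weight $m$. For $z\notin T$, let $h(z)$ be the common value of $h(x,z)$ over $x\in T$, and put
\[
w=\int_{V\setminus T}h(z)\,dz .
\]
We begin by showing that a large class has large $w$.

\begin{claim}\label{claim:size}
We have $m\le q^2$ and
\[
w\ge\varphi(m):=\frac{q(p-m)(m-1)}{q+m}.
\]
If $r=3$, then also $w\ge\psi(m):=4(m-1)(7-m)/(3m)$.
\end{claim}

\begin{proof}
For $x\in T$ and $z\notin T$ with $\chi(xz)=i$, we have $|N_i(x)\setminus T|+|N_i(z)\cap T|\le r$. Average this over all such pairs. The edges at $x$ use $r$ colours, and those from $z$ to $T$ use at most $h(z)+1$ colours. By the Cauchy--Schwarz inequality,
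\[
\frac{p-m}r+mA\le r,\qquad\text{where}\quad A=\frac1{p-m}\int_{V\setminus T}\frac{dz}{h(z)+1}.
\]
That is, $A\le(q+m)/(rm)$. Since $h(z)+1\le q$, we have $A\ge1/q$, which gives $m\le q^2$. By convexity, $A\ge(1+w/(p-m))^{-1}$, which gives $w\ge\varphi(m)$. If $r=3$, then $h(z)\in\{0,1\}$ and $A=1-w/(2(7-m))$, which gives $w\ge\psi(m)$.
\end{proof}

We now make the choice postponed in Section~\ref{sec:triangles}. The class $T$ is {\em light} if
\[
\begin{cases}
w\le\frac58m&\text{when }r=3,\\[2pt]
m\le\frac43\text{ and }w\le(q-1)m&\text{when }r\ge4,
\end{cases}
\]
and {\em heavy} otherwise. Define
\[
D(T)=\lambda mw+\iint_{T\times T}\sigma .
\]

\begin{claim}\label{claim:heavy}
If $T$ is heavy, then $D(T)>0$.
\end{claim}

\begin{proof}
If $r=3$, this is immediate from Proposition~\ref{prop:heavy}(a). Let $r\ge4$. By Proposition~\ref{prop:heavy}(b), it suffices to show that $w>(q-1)m$ or $w\ge(q-1)r$. If $m\le4/3$, the former holds by the definition of a heavy class.

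For larger $m$ we use Claim~\ref{claim:size}. The function $\varphi$ is concave for $m>0$, since it is a linear function minus a positive multiple of $1/(q+m)$. For $q\ge3$ we have
\begin{gather*}
\varphi\bigl(\tfrac43\bigr)-\tfrac43(q-1)=\frac{3q^3-9q^2-5q+16}{3(3q+4)}>0,\\
\varphi(r)=\frac{q^4}{2q+1}>(q-1)r,\qquad \varphi(q^2)=(q-1)r .
\end{gather*}
Thus $\varphi(m)>(q-1)m$ for $4/3\le m\le r$, and $\varphi(m)\ge(q-1)r$ for $r\le m\le q^2$.
\end{proof}

Suppose now that $T$ is light. If $r=3$, then $m<11/10$. Indeed, $m\le4$ by Claim~\ref{claim:size}, and the concave function $\psi(m)$ exceeds $5m/8$ at both $m=11/10$ and $m=4$. In particular, $m\le4/3$ for every $r$.

Let $S$ be the set of colours at the vertices of $T$. For $i\in S$, let $F_i$ be the set of vertices $z$ with $S(z)\cap S=\{i\}$, and put $f_i=|F_i|$. Every edge between $T$ and $F_i$ has colour $i$. Using~\eqref{eq:union} when $F_i\ne\varnothing$, and the definition of $w$, we get
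\begin{equation}\label{eq:F}
f_i\le r-m,\qquad\sum_{i\in S}f_i\ge p-m-w .
\end{equation}
Consequently, any two distinct colours $i,k\in S$ satisfy
\begin{equation}\label{eq:twoF}
f_i+f_k\ge p-m-w-(r-2)(r-m)=r+1+(r-3)m-w .
\end{equation}

\begin{claim}\label{claim:light}
If $T$ is light, then $D(T)\ge0$, with equality only if $w=0$.
\end{claim}

\begin{proof}
Put $I(z)=\iint_{T\times T}\tau(x,y,z)\,dx\,dy$. If $(x,y,z)$ is admissible and $x,y\in T$, then $z\notin T$ and $h(z)\ge1$. It therefore suffices to prove that
\begin{equation}\label{eq:I}
I(z)>-\lambda m\,h(z)\qquad\text{whenever }z\notin T\text{ and }h(z)\ge1 .
\end{equation}
Fix such a $z$. Let $x,y\in T$ with $xyz$ rainbow, and write $j=\chi(xy)$, $k=\chi(xz)$ and $l=\chi(yz)$. Since $R_k\ge f_k$, we have
\[
\tau(x,y,z)\ge f_k-r+\nu(x,y,z).
\]

First suppose that $h(z)\le q-2$, so that $r\ge4$. At least two colours of $S$ are missing at $z$, and we may choose one, $i$ say, different from $j$. Then $i\ne k$, and every vertex of $F_i$ is counted by $\nu(x,y,z)$. By~\eqref{eq:twoF} and $w\le(r-2)m$,
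\[
\tau(x,y,z)\ge f_k+f_i-r\ge1-m\ge-\tfrac13 .
\]
Hence $I(z)\ge-m^2/3>-m$, which proves~\eqref{eq:I}.

Next suppose that $h(z)=q-1$. By~\eqref{eq:twoF},
\[
\tau(x,y,z)+\tau(y,x,z)\ge f_k+f_l-2r\ge-L,\qquad\text{where}\quad L=
\begin{cases}2+w&\text{if }r=3,\\ q+m&\text{if }r\ge4.\end{cases}
\]
The edges from $z$ to $T$ use at most $q$ colours. So the ordered pairs $(x,y)\in T\times T$ with $\chi(xz)\ne\chi(yz)$ have weight at most $m^2(q-1)/q$, and
\[
I(z)\ge-\frac{mL}{2q}\cdot m\,h(z).
\]
It remains to check that $mL<2q\lambda$. For $r=3$, we have $mL<\frac{11}{10}(2+\frac{11}{16})<\frac{16}5$. For $r\ge4$, we have $mL\le\frac43(q+\frac43)<2q$.
\end{proof}

We can now finish. By Lemma~\ref{lem:total} and Proposition~\ref{prop:cross},
\[
0\ge\iint\sigma\ge\sum_TD(T)+\iint_{h(x,y)=0}\sigma ,
\]
and $\sigma$ is non-negative on the pairs in the last term. By Claims~\ref{claim:heavy} and~\ref{claim:light}, every class is light and has $w=0$. Thus any two classes have exactly one colour in common. Moreover, every pair from different classes has score $0$, so all entries of its matrix equal $1$ by Proposition~\ref{prop:cross}.

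Take a class $T$ and distinct colours $i,k\in S$. By~\eqref{eq:F},
\begin{equation}\label{eq:final}
1+(q-1)m\le f_i\le r-m,
\end{equation}
and likewise for $f_k$. So we can choose $x\in F_i$ and $y\in F_k$. They lie in different classes, and $\chi(xy)\notin\{i,k\}$. Only the vertices of $T$ meet both $i$ and $k$, so $N_i(x)\cap N_k(y)=T$. Hence $m=M_{ik}(x,y)=1$, and~\eqref{eq:final} gives $f_i=q$.

There are therefore $q^2+q+1$ classes, all of the same size. Each colour occurs at exactly $q+1$ of them, and any two of them have exactly one colour in common. So the classes and the colours are the points and the lines of a projective plane of order $q$, and $\chi$ is a balanced blow-up of it.

Finally, consider any balanced blow-up. Each colour is confined to the $rn/p$ vertices on its line. An edge between two classes on that line is the central edge of a monochromatic double star covering all these vertices. So the largest monochromatic double star has exactly $rn/p$ vertices.
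\end{proof}

\section{Double stars in three colours}\label{sec:three}

For ordinary $3$-colourings we use all rainbow triangles and discard the term $\nu$.

\begin{proof}[Proof of Theorem~\ref{thr:three}]
Let the largest monochromatic double star have $sn$ vertices. This time give every vertex weight $1/n$, and colour the loops as before. Then~\eqref{eq:union} holds with $s$ in place of $r$. For each pair $(x,y)$, define $M_{kl}$, $R_k$, $\rho$ and $\kappa$ as in Section~\ref{sub:notation}, where $k$ and $l$ range over the two colours other than $\chi(xy)$. We have $\rho+\kappa\ge1-s$.

As in~\eqref{eq:triple}, every rainbow triple $(v,a,b)$ with $c=\chi(ab)$ and $d=\chi(va)$ satisfies $R_c(a,v)+M_{cd}(b,v)\le s$. Summing over these triples and applying~\eqref{eq:twobytwo}, we obtain
\[
0\ge\iint\rho(\kappa+2\rho-2s)\ge\iint\rho(\rho+1-3s).
\]
Writing $\bar\rho=\iint\rho$, the Cauchy--Schwarz inequality gives $\bar\rho^{\,2}\le(3s-1)\bar\rho$.

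As in~\eqref{eq:budget}, we have $\int\kappa(x,y)\,dy\le\sum_kd_k(s-d_k)\le s-\frac13$ for every $x$. Hence $\bar\rho\ge\frac43-2s$. If $s<7/15$, then $\bar\rho>0$, and so
\[
\tfrac43-2s\le\bar\rho\le3s-1 .
\]
This gives $s\ge7/15$, a contradiction.
\end{proof}

\section{Conclusion}

Theorem~\ref{thr:main} is sharp whenever a projective plane of order $r-1$ exists and $r^2-r+1$ divides $n$. In those cases, requiring a double star in place of an arbitrary connected subgraph costs nothing.

For components, more is known. F\"uredi's theorem on intersecting hypergraphs~\cite{Fur81} implies that a local $r$-colouring has a monochromatic component on at least $n/(r-1)$ vertices, unless it is a blow-up of a projective plane of order $r-1$, possibly with unequal classes. It would be interesting to know whether the same jump occurs for double stars.

\begin{ques}\label{q:gap}
Let $r\ge3$. Does every local $r$-colouring of $K_n$ that is not a blow-up of a projective plane of order $r-1$ contain a monochromatic double star on at least $n/(r-1)$ vertices?
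\end{ques}

Question~\ref{q:gap} contains the question of Gy\'arf\'as on ordinary colourings. There all vertices may lie in a single class, so colour sets no longer tell us which rainbow triangles to omit. For three colours, Theorem~\ref{thr:three} places the best constant between $7/15$ and $1/2$.

\end{document}
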